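\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}
\usepackage[left=2cm,right=2cm,top=2cm,bottom=2cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}

\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\id}{id}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}

\title[Self-adjointness on $\alpha$-Grushin manifolds]{An elementary proof of the self-adjointness criterion for the curvature Laplacian on $\alpha$-Grushin manifolds}
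\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Beschastnyi and Quan showed that essential self-adjointness of the curvature Laplacian $\Delta-cS$ on a closed $\alpha$-Grushin manifold, $\alpha>-1$, is decided by one number $\mu$. It holds for $\mu>4$, while for $\mu<4$ the deficiency indices are infinite. Their proof rests on a parametrix in a pseudodifferential calculus built for the purpose.

We prove the theorem with the divergence theorem and finitely many steps of the Frobenius method. The same proof gives essential self-adjointness at the value $\mu=4$, which their theorem excludes.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The problem and previous results}

This note concerns quantum confinement on the following class of singular spaces.

\begin{definition}
Let $M$ be a smooth manifold of dimension $n+1\geq 2$, let $\cZ\subset M$ be a non-empty co-orientable embedded hypersurface, and let $g$ be a Riemannian metric on $M\setminus\cZ$. We call $(M,\cZ,g)$ an \emph{$\alpha$-Grushin manifold} if, in a tubular neighborhood of $\cZ=\{x=0\}$,
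\begin{equation}\label{eq:metric}
g=dx^2+|x|^{-2\alpha}g_x,
\end{equation}
where the Riemannian metrics $g_x$ on $\cZ$ depend smoothly on $x$, including at $x=0$.
\end{definition}

Write $\omega$, $\Delta=\dive\nabla$ and $S$ for the Riemannian measure, the Laplace--Beltrami operator and the scalar curvature of $g$. Different quantizations of the geodesic flow lead to the operators
\[
P=\Delta-cS,\qquad D(P)=C_c^\infty(M\setminus\cZ),
\]
with different constants $c\in\R$. When $P$ is essentially self-adjoint, a quantum particle cannot cross $\cZ$.

\begin{center}
\textit{Question: For which $\alpha$, $n$ and $c$ is $P$ essentially self-adjoint in $L^2(M,\omega)$?}
\end{center}

Boscain and Laurent \cite{BL} discovered this confinement in the case $\alpha=n=1$, $c=0$. Model cylinders and planes, where the variables separate, were treated in \cite{BP,GMP}. Prandi, Rizzi and Seri \cite{PRS} obtained a general sufficient condition from Hardy inequalities and Agmon estimates, following Nenciu and Nenciu \cite{NN1}; see also \cite{NN2}. In the opposite direction, Beschastnyi, Boscain and Pozzoli \cite{BBP} used perturbation theory to show that the deficiency indices are infinite when $\alpha=n=1$ and, in our normalization, $0<c<1/4$. The case $c=0$ has also been studied for the related gas giant metrics \cite{HIKM}.

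The general answer for $\alpha>-1$, apart from a critical case, is due to Beschastnyi and Quan \cite[Theorem 1.4]{BQ}. They construct a calculus of pseudodifferential operators on a quasi-homogeneous blow-up, find a parametrix in it, and use the parametrix to determine the closure and the adjoint of $P$. We show that the criterion can be proved directly, without determining either.

\subsection{Main result and tools}

Our standing assumptions are those of \cite{BQ}, except that $\cZ$ need not be connected:
\begin{enumerate}[label=(A\arabic*)]
\item $M$ and $\cZ$ are compact and without boundary;
\item $\alpha>-1$.
\end{enumerate}
We need the following form of the curvature asymptotics of \cite[Proposition 1.3]{BQ}. It is proved in Appendix~A.

\begin{prop}\label{prop:curv}
Let $S_x$ be the scalar curvature of $g_x$. There is a function $f$, smooth in the tubular neighborhood of $\cZ$, such that
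\[
x^2S=-\alpha n(\alpha n+\alpha+2)+xf+|x|^{2+2\alpha}S_x .
\]
\end{prop}

The criterion is expressed through the discriminant of the indicial polynomial of $x^2P$,
\begin{equation}\label{eq:mu}
\mu=(1+\alpha n)^2-4c\,\alpha n(\alpha n+\alpha+2).
\end{equation}

\begin{thm}\label{thm:main}
Let $(M,\cZ,g)$ be an $\alpha$-Grushin manifold satisfying \textup{(A1)} and \textup{(A2)}, and let $c\in\R$.
\begin{enumerate}
\item If $\mu\geq4$, then $P$ is essentially self-adjoint in $L^2(M,\omega)$.
\item If $\mu<4$, then both deficiency indices of $P$ are infinite. In particular, $P$ is not essentially self-adjoint.
\end{enumerate}
\end{thm}

\begin{remark}
For $\mu\neq4$ this is \cite[Theorem 1.4]{BQ}. In the introduction of \cite{BQ} the term of $\mu$ containing $c$ is printed with the opposite sign. The sign in \eqref{eq:mu} is the one used in the proof in \cite[Section 3]{BQ}, and Lemma~\ref{lem:normal} below confirms it. For $\alpha=n=1$ it gives $\mu=4-16c$, in agreement with \cite{BBP}.
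\end{remark}

\begin{remark}
Self-adjointness at $\mu=4$ is anticipated in \cite{BQ} but left open. Given Proposition~\ref{prop:curv}, part (1) also follows from \cite[Theorem 1]{PRS} when $\mu>4$, and when $\mu=4$ and $c|x|^{1+2\alpha}S_x$ is bounded below, for instance if $\alpha\geq-1/2$. Our proof does not use that theorem and needs no such condition.
\end{remark}

Let $D_{\min}$ be the closure of $D(P)$ in the graph norm, and let
\[
D_{\max}=D(P^*)=\{u\in L^2(M,\omega):Pu\in L^2(M,\omega)\},
\]
where $Pu$ is taken in the sense of distributions on $M\setminus\cZ$. Besides interior elliptic regularity, we use two textbook facts from operator theory.
\begin{enumerate}[label=(F\arabic*)]
\item A densely defined symmetric operator $T\geq1$ is essentially self-adjoint if and only if $\ker T^*=\{0\}$ \cite[Theorem X.26]{RS}.
\item The sum of the two deficiency indices of $P$ is $\dim (D_{\max}/D_{\min})$. They are equal, because $P$ commutes with complex conjugation \cite[Section X.1 and Theorem X.3]{RS}.
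\end{enumerate}

Each part of the theorem comes from computing a flux through $\{|x|=r\}$. For $\mu\geq4$ we write down a positive supersolution $\psi\notin L^2$. If $u\neq0$ is a real solution of $Pu=\lambda u$ with $\lambda$ large, the mean of $(u/\psi)^2$ over $\{|x|=r\}$ increases as $r$ decreases to $0$, so $u\notin L^2$ as well. No Agmon estimate is involved. For $\mu<4$ we write down two infinite families in $D_{\max}$ which are dual to each other under Green's formula. This makes them linearly independent modulo $D_{\min}$, whatever that space is.

The ingredients are classical. The substitution $u=\psi v$ goes back to Jacobi, and in its vector field form it gives the Hardy inequalities of \cite{Br,NN2}. Positive comparison functions were used for essential self-adjointness by Simon \cite{Si}, and our monotonicity step is the usual one for means of subharmonic functions. Frobenius series and their Green pairing both appear in \cite[Sections 3.2 and 4.2]{BQ}, where they are combined with the descriptions of $D_{\min}$ and $D_{\max}$ given by the parametrix. Our observation for part (2) is that truncated series and their pairing suffice on their own. Those descriptions, and the self-adjoint extensions built from them, are further results of \cite{BQ} which we neither use nor reprove.

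\subsection{Structure of the paper}

Section~\ref{sec:local} puts $P$ in a normal form near $\cZ$ and solves it approximately. Section~\ref{sec:proof} proves the two parts of Theorem~\ref{thm:main}. Appendix~A contains the curvature computation.

\section{The operator near the singular set}\label{sec:local}

\subsection{Normal form}

To treat both sides of $\cZ$ at once, put $Y=\cZ\sqcup\cZ$ and write $x$ for $|x|$ in this section and the next. A punctured neighborhood of $\cZ$ then becomes a collar $(0,x_0]\times Y$, and $g_x$ becomes a family of metrics on $Y$. We call a function \emph{regular} if it is smooth on $[0,x_0]\times Y$. If $dy$ is the Riemannian measure of $g_0$, then on the collar
\[
\omega=w\,dx\,dy,\qquad w=x^{-\alpha n}J,
\]
where $J$ is regular and strictly positive on $[0,x_0]\times Y$. For $0<r<x_0$, the set $M_r=M\setminus\{x<r\}$ is a compact manifold with boundary $\{r\}\times Y$. Its outer unit normal is $-\p_x$ and its boundary measure is $w\,dy$.

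\begin{lem}\label{lem:normal}
On the collar, the operator $Q=x^2w^{1/2}Pw^{-1/2}$ has the form
\[
Q=p(x\p_x)+R,\qquad p(s)=\Big(s-\frac12\Big)^2-\frac\mu4,\qquad R=xb+x^{2+2\alpha}L,
\]
where $b$ is a regular function and $L$ is a differential operator in $y$ with regular coefficients.
\end{lem}

\begin{proof}
Put $\tau=\p_x\log w=-\alpha n/x+\p_x\log J$. Then $\Delta=\p_x^2+\tau\p_x+x^{2\alpha}\Delta_{g_x}$, and
\[
w^{1/2}(\p_x^2+\tau\p_x)w^{-1/2}=\p_x^2-\big(\tfrac12\p_x\tau+\tfrac14\tau^2\big).
\]
We have $x^2\p_x^2=(x\p_x-\frac12)^2-\frac14$. The function $x^2(\frac12\p_x\tau+\frac14\tau^2)$ is regular and equals $\frac14(1+\alpha n)^2-\frac14$ at $x=0$. Adding $-cx^2S$ from Proposition~\ref{prop:curv} gives the claim, with $L=J^{1/2}(\Delta_{g_x}-cS_x)J^{-1/2}$.
\end{proof}

Assumption (A2) enters only through the fact that $R$ gains a positive power of $x$, with exponent
\[
\eps=\min\{1,\,2+2\alpha\}>0.
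\]

\subsection{Approximate solutions}

For $\sigma\in\R$, let $\cF_\sigma$ be the space of finite sums of terms
\begin{equation}\label{eq:term}
x^s(\log x)^kf(x,y),\qquad s\in\C,\quad\Re s\geq\sigma,\quad k\in\N_0,\quad f\text{ regular}.
\end{equation}
These spaces decrease as $\sigma$ increases. Elements of $\cF_\sigma$ are $O(x^{\sigma'})$, uniformly in $y$, for every $\sigma'<\sigma$. In particular $\cF_\sigma\subset L^2(dx\,dy)$ when $\sigma>-1/2$. Directly from the definition,
\begin{equation}\label{eq:rules}
\cF_\sigma\cdot\cF_\rho\subset\cF_{\sigma+\rho},\qquad
\p_x\cF_\sigma\subset\cF_{\sigma-1},\qquad
R\cF_\sigma\subset\cF_{\sigma+\eps}.
\end{equation}

\begin{lem}\label{lem:frob}
For every $h\in\cF_\sigma$ there is $u\in\cF_\sigma$ with $h-Qu\in\cF_2$.
\end{lem}

\begin{proof}
It suffices to achieve $h-Qu\in\cF_{\sigma+\eps}$, since we can then repeat the step on the remainder finitely many times. By linearity we may take $h$ to be a single term \eqref{eq:term}.

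If $p$ vanishes to order $j\geq0$ at $s$, then $p(s+\p_t)$ sends $t^{l+j}$ to a polynomial of degree exactly $l$, for every $l\in\N_0$. Hence there is a polynomial $q$ with $p(s+\p_t)q=t^k$. Put $u=x^sq(\log x)f(0,y)$. Then $p(x\p_x)u=x^s(\log x)^kf(0,y)$, and so
\[
h-Qu=x^{s+1}(\log x)^k\,\frac{f(x,y)-f(0,y)}{x}-Ru\in\cF_{\sigma+\eps}.\qedhere
\]
\end{proof}

\section{The self-adjointness criterion}\label{sec:proof}

\subsection{Case $\mu\geq4$}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
Let $a(x)=x^{-1/2}+x^{(\eps-1)/2}$. By Lemma~\ref{lem:normal},
\[
Qa=\Big(1-\frac\mu4\Big)x^{-1/2}+\Big(\Big(1-\frac\eps2\Big)^2-\frac\mu4\Big)x^{(\eps-1)/2}+O(x^{\eps-1/2}).
\]
The first term is non-positive. The second is negative and dominates the error, so $Qa\leq0$ for small $x$. Choose a smooth function $\psi>0$ on $M\setminus\cZ$ which equals $w^{-1/2}a$ near $\cZ$. Then $P\psi\leq0$ near $\cZ$. Since each $M_r$ is compact, there is $\lambda\in\R$ such that $P\psi\leq(\lambda-1)\psi$ on all of $M\setminus\cZ$.

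Let $u$ be any real smooth function on $M\setminus\cZ$, and put
\[
v=u/\psi,\qquad m(r)=\int_Yv(r,y)^2\,dy.
\]
From $\dive(\psi^2\nabla v)=\psi\Delta u-u\Delta\psi=\psi Pu-uP\psi$ we get
\[
\dive(\psi^2v\nabla v)=\psi^2|\nabla v|^2+uPu-\frac{P\psi}{\psi}\,u^2\;\geq\;u^2-u(\lambda-P)u.
\]
Integrate this over $M_r$. Since $\psi^2w=a(x)^2$ near $\cZ$, the divergence theorem gives, for all small $r$,
\begin{equation}\label{eq:flux}
-\frac12\,a(r)^2\,m'(r)\;\geq\;\int_{M_r}\big(u^2-u(\lambda-P)u\big)\,\omega .
\end{equation}

We apply \eqref{eq:flux} twice. First let $u\in C_c^\infty(M\setminus\cZ)$. The left side vanishes for small $r$, so $\langle u,(\lambda-P)u\rangle\geq\|u\|^2$. As $P$ is real and symmetric, the same holds for complex $u$. Thus $\lambda-P\geq1$, and by (F1) it remains to show that $\ker(\lambda-P^*)=\{0\}$.

Suppose that $u\neq0$ lies in this kernel. It is smooth on $M\setminus\cZ$ by elliptic regularity, and we may assume that it is real. For small $r$ the right side of \eqref{eq:flux} is $\int_{M_r}u^2\,\omega>0$, so $m'(r)<0$. Since $m\geq0$, it follows that $m\geq m(r_0)>0$ on $(0,r_0]$ for some small $r_0$. Then
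\[
\|u\|^2\geq\int_0^{r_0}a(x)^2m(x)\,dx\geq m(r_0)\int_0^{r_0}\frac{dx}{x}=\infty,
\]
which contradicts $u\in L^2(M,\omega)$.
\end{proof}

\subsection{Case $\mu<4$}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
The roots of $p$ are $s_\pm=(1\pm\sqrt\mu)/2$, with $\sqrt\mu$ imaginary if $\mu<0$. Their real parts $\sigma_\pm$ satisfy $\sigma_++\sigma_-=1$, and $\sigma_\pm>-1/2$ because $\mu<4$. Put $e_\pm=x^{s_\pm}$, except that $e_+=x^{1/2}\log x$ if $\mu=0$. Then $e_\pm\in\cF_{\sigma_\pm}$ and $p(x\p_x)e_\pm=0$. The Wronskian $W=e_-e_+'-e_+e_-'$ is a non-zero constant: it equals $\sqrt\mu$ if $\mu\neq0$, and $1$ if $\mu=0$.

Since $n\geq1$, there is an infinite sequence of real functions $\varphi_1,\varphi_2,\ldots\in C^\infty(Y)$ which is orthonormal in $L^2(Y,dy)$. We have $Q(e_\pm\varphi_j)=R(e_\pm\varphi_j)\in\cF_{\sigma_\pm+\eps}$. Subtracting from $e_\pm\varphi_j$ the correction given by Lemma~\ref{lem:frob}, we obtain functions $u_j^\pm$ with
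\begin{equation}\label{eq:upm}
u_j^\pm-e_\pm\varphi_j\in\cF_{\sigma_\pm+\eps},\qquad Qu_j^\pm\in\cF_2 .
\end{equation}
Let $U_j^\pm$ be a smooth function on $M\setminus\cZ$ which equals $w^{-1/2}u_j^\pm$ near $\cZ$. There $w^{1/2}U_j^\pm$ and $w^{1/2}PU_j^\pm$ coincide with $u_j^\pm\in\cF_{\sigma_\pm}$ and $x^{-2}Qu_j^\pm\in\cF_0$ respectively. Both lie in $L^2(dx\,dy)$, so $U_j^\pm\in D_{\max}$.

Consider on $D_{\max}$ the bilinear form
\[
B(U,V)=\int_{M\setminus\cZ}(V\,PU-U\,PV)\,\omega .
\]
It is continuous in the graph norm and vanishes when $U\in C_c^\infty(M\setminus\cZ)$. Hence it vanishes whenever $U\in D_{\min}$. In Green's formula on $M_r$ the terms containing $\p_xw$ cancel, and we find
\[
B(U_j^-,U_k^+)=\lim_{r\to0}\int_Y\big(u_j^-\,\p_xu_k^+-u_k^+\,\p_xu_j^-\big)(r,y)\,dy .
\]
By \eqref{eq:rules} and \eqref{eq:upm}, the integrand differs from $W\varphi_j\varphi_k$ by an element of $\cF_{\sigma_++\sigma_--1+\eps}=\cF_\eps$, which tends to zero uniformly as $r\to0$. Therefore
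\[
B(U_j^-,U_k^+)=W\delta_{jk}.
\]
If a finite sum $\sum_j\gamma_jU_j^-$ lies in $D_{\min}$, pairing it with $U_k^+$ gives $\gamma_k=0$ for every $k$. Thus $D_{\max}/D_{\min}$ is infinite-dimensional, and by (F2) both deficiency indices are infinite.
\end{proof}

\section*{Appendix A: The scalar curvature}

\begin{proof}[Proof of Proposition~\ref{prop:curv}]
By \eqref{eq:metric}, the level sets of $x$ carry the metrics $h_x=|x|^{-2\alpha}g_x$, whose scalar curvature is $|x|^{2\alpha}S_x$. Their shape operator is
\[
A=\tfrac12h_x^{-1}\p_xh_x=-\frac\alpha x\id+\tfrac12g_x^{-1}\p_xg_x ,
\]
and the last term is smooth at $x=0$. The traced Gauss and Riccati equations \cite[Chapter 3]{Pe} read
\[
S=|x|^{2\alpha}S_x+2\Ric(\p_x,\p_x)+\tr(A^2)-(\tr A)^2,\qquad
\Ric(\p_x,\p_x)=-\p_x\tr A-\tr(A^2).
\]
Together they give
\[
x^2S-|x|^{2+2\alpha}S_x=-x^2\big(2\,\p_x\tr A+(\tr A)^2+\tr(A^2)\big).
\]
The right side is smooth across $x=0$, where it equals $-(2\alpha n+\alpha^2n^2+\alpha^2n)=-\alpha n(\alpha n+\alpha+2)$.
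\end{proof}

\end{document}
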